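\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
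\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}[section]

\begin{document}
\title[Uniform and sharp bounds for local monodromy]{Uniform and Sharp Bounds for the Local Monodromy of Constructible Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to S$ be a morphism of complex algebraic varieties, and fix a stratification of $X$. We show that one integer $r$ controls the local monodromy of $R^qf_*\cG$ and $R^qf_!\cG$ along all analytic loops of $S$, for all sheaves $\cG$ which are locally constant on the strata, over any commutative ring. If a polynomial $P$ annihilates the local monodromy of $\cG$, then $P(x^r)^{m+1}$ annihilates that of the direct image, where $m=\min(q,2d-q)$ and $d$ is a relative dimension. Over a field of characteristic zero, the largest Jordan block grows by at most $m$. Both bounds are optimal. In particular, the uniform bound on eigenvalues which Nori and Patel proved over curves holds over every base.
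\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The classical monodromy theorem has two parts. If $T$ is the local monodromy on the $q$-th cohomology of a degenerating family of smooth projective varieties, then some power $T^r$ is unipotent, and moreover $(T^r-1)^{q+1}=0$. Nori and Patel \cite{NP} extended the first part to an arbitrary morphism $f:X\to S$ of complex varieties and an arbitrary constructible sheaf $\cG$ on $X$. Along a given loop in $S$, the eigenvalues on $R^qf_*\cG$ and $R^qf_!\cG$ are $r$-th roots of eigenvalues of $\cG$ along loops in $X$.

Their integer $r$ depends on the loop. When $S$ is a curve, they show that one $r$ serves all loops. In higher dimension they obtain this only after enlarging the set of eigenvalues of $\cG$ to the monoid that it generates. They also leave open what replaces the exponent $q+1$. One is led to ask:

\begin{question}\label{q}
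Does one integer $r$ serve all loops when $\dim S>1$? Can it be chosen independently of the sheaf and of the coefficients? What is the best exponent?
\end{question}

We answer the first two questions affirmatively, and we determine the exponent.

\subsection{Main Results}
We use the language of \cite{NP}. A \emph{stratification} $\cX$ of a variety $X$ is a finite partition into locally closed subvarieties. A sheaf on $X(\C)$ is \emph{adapted} to $\cX$ if it is locally constant on each stratum. It is \emph{constructible} if it is adapted to some stratification and has finitely generated stalks.

\begin{dfn}
\begin{enumerate}
\item A \emph{loop} of $X$ is a $\C$-morphism $\gamma:\mathrm{Spec}\,\C\{t\}[t^{-1}]\to X$, and $\AL(X)$ is the set of loops. We write $\gamma^n$ for the composite of $\gamma$ with $t\mapsto t^n$. A loop defines a holomorphic map from a small punctured disk $\Delta^*$ to a single stratum of $X$.
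\item If $\cG$ is an adapted sheaf of $R$-modules, then $\gamma^*\cG$ is locally constant. Its stalk $\cG_\gamma$ is an $R[x]$-module, with $x$ acting by the monodromy. The annihilator $I(\gamma,\cG)$ of this module defines a closed subscheme $\Sp(\gamma,\cG)\subset\A^1_R$.
\item If $\cG$ is constructible over an algebraically closed field $K$, its \emph{boundary spectrum} $\BSp(\cG)\subset K^\times$ is the set of eigenvalues of $x$ on all the $\cG_\gamma$. For $\Sigma\subset K^\times$ we put $\Sigma^{1/r}=\{\lambda:\lambda^r\in\Sigma\}$.
\end{enumerate}
\end{dfn}

Throughout, $?$ stands for $*$ or $!$.

\begin{thm}\label{thm:eigen}
Let $f:X\to S$ be a morphism of complex varieties and $\cX$ a stratification of $X$. There is an integer $r>0$ such that
$$\BSp(R^qf_?\cG)\subset\BSp(\cG)^{1/r}$$
for all $q$, all algebraically closed fields $K$, and all constructible sheaves $\cG$ of $K$-vector spaces adapted to $\cX$.
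\end{thm}

In \cite[Theorem 1.1.3]{NP} this inclusion is proved for $\dim S=1$, and in general with $\BSp(\cG)$ replaced by the monoid it generates. That monoid can be much larger. For the rank one local system on $\PP^1\setminus\{0,1,\infty\}$ with monodromies $2,3,1/6$, the boundary spectrum is $2^\N\cup3^\N\cup6^{-\N}$, and the monoid is the whole group $2^\Z3^\Z$.

Theorem \ref{thm:eigen} follows from a statement about subschemes. Let $W\subset\A^1_R$ be defined by an ideal $\fa$. We write $e\cdot W$ for the subscheme defined by $\fa^e$. We write $W^{[1/r]}$ for the subscheme defined by the ideal $\fa^{[r]}$ generated by the $P(x^r)$, $P\in\fa$. A union of subschemes is defined by the intersection of their ideals.

\begin{thm}\label{thm:main}
Given $f$ and $\cX$, there are integers $r,N>0$ and a stratification of $S$ with the following properties. Each stratum $Z$ is irreducible, and the fibers of $f$ over $Z$ have constant dimension. Let $d$ be this dimension if $?=\,!$, let $d=\dim X-\dim Z$ if $?=*$, and put
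$$m=\min(q,\,2d-q).$$
\begin{enumerate}
\item For every adapted sheaf $\cG$, the sheaf $R^qf_?\cG$ is locally constant on $Z$, and it vanishes on $Z$ if $q>2d$.
\item For every $\gamma\in\AL(Z)$ there is a set $M\subset\AL(X)$ of at most $N$ loops such that
\begin{equation}\label{eq:main}
\Sp(\gamma,R^qf_?\cG)\ \subset\ (m+1)\cdot\Big(\bigcup_{\gamma'\in M}\Sp(\gamma',\cG)\Big)^{[1/r]}
\end{equation}
for all commutative rings $R$, all adapted sheaves $\cG$ of $R$-modules, and all $0\le q\le 2d$.
\item If $?=\,!$, the loops of $M$ satisfy $f\circ\gamma'=\gamma^r$, and the same $r$ works after any base change $S'\to S$. That is, \eqref{eq:main} holds for every sheaf on $X\times_SS'$ adapted to the pullback of $\cX$ and every loop $\gamma$ of $S'$ lying over $Z$, with $M$ the set of all loops lying over $\gamma^r$.
\end{enumerate}
\end{thm}

There is no finiteness hypothesis on $R$ or on the stalks. In \cite[Theorem 1.1.7]{NP}, the right side of \eqref{eq:main} is a finite sum of subschemes $\Sp(\gamma',\cG)^{[1/n_{\gamma'}]}$, with no bound on the $n_{\gamma'}$ or on the number of terms.

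Over a field, \eqref{eq:main} says that the size of the largest Jordan block is multiplied by at most $m+1$. In characteristic zero much more is true.

\begin{thm}\label{thm:jordan}
Keep the notation of Theorem \ref{thm:main}. Let $\cG$ be an adapted constructible sheaf over an algebraically closed field $K$, and let $T$ be the monodromy of $R^qf_?\cG$ along $\gamma\in\AL(Z)$, where $0\le q\le2d$. Let $b\ge1$.
\begin{enumerate}
\item Suppose $\mathrm{char}\,K=0$. If the Jordan blocks of $\cG$ along all loops have size at most $b$, then those of $T$ have size at most $b+m$.
\item Suppose $\mathrm{char}\,K>b$, and let $\ell\geq1$ be a power of $\mathrm{char}\,K$. If the Jordan blocks of $\cG$ along all loops have size at most $b\ell$, then those of $T^r$ have size at most $(b+m)\ell$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
For each $d\ge1$ there are a smooth projective morphism $f$ of relative dimension $d$ to a curve, a stratification $\cX$, and a loop $\gamma$, such that for all $0\le q\le 2d$:
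\begin{enumerate}
\item The factor $m+1$ in \eqref{eq:main} cannot be lowered, for any choice of $r$ and $M$.
\item The bound in Theorem \ref{thm:jordan} (1) is attained for every $b$. The bound in Theorem \ref{thm:jordan} (2) is attained for all $b$ and $\ell$, provided that $\mathrm{char}\,K$ is at least $b+m$ and does not divide $2r$.
\end{enumerate}
\end{thm}

\begin{rmk}
The integer $r$ is explicit: it is the least common multiple of the nonzero minors of finitely many matrices of multiplicities (Section \ref{sec:local}). We do not claim that it is minimal. In positive characteristic, any block size can be rounded up to one of the form $b\ell$, but we do not determine the best bound for the sizes in between.
\end{rmk}

\subsection{Applications}
\subsubsection{Integral transforms and bounded families}
The estimate of \cite{NP} for integral transforms holds without passing to monoids (Corollary \ref{cor:transform}). For $f_!$, the integer $r$ can be bounded in terms of the equations of the fibers alone: it depends only on their number, their degrees and the number of variables (Corollary \ref{cor:degree}).

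\subsubsection{Abelian covers}
Nori and Patel ask for a description, uniform in $n$, of the monodromy of the covers $X_n\to X$ induced by multiplication by $n$ on a semi-abelian scheme, and they give one over curves. We show that over any base there is one integer $r'$ such that $(T^{r'n}-1)^{m+1}=0$ on integral cohomology, for all $n$ and all loops (Corollary \ref{cor:covers}).

\subsection{Historical/Related work}
The closest earlier work is \cite{NP}, which builds on Grothendieck's geometric proof of the monodromy theorem \cite{SGA7} and extends Kashiwara's theorem on quasi-unipotent sheaves \cite{Kas}.

For constant coefficients and a one-dimensional base, bounds on the exponent are well known. The smooth projective case goes back to Landman \cite{La} and Grothendieck. For the bound $\min(q,2d-q)+1$ with rational coefficients, see \cite{DS}. Gabber obtained the exponent $q+1$ for constant torsion coefficients and arbitrary varieties; the proof, by hypercoverings, appears in \cite{Il}. Katz \cite{Katz} bounded the exponent in terms of Hodge numbers, and gave multiplicative bounds for direct images of nilpotent connections. For smooth projective varieties and constant coefficients, Umezaki \cite{Um} bounded the index of unipotence by numerical invariants. To our knowledge, the results above are new for general sheaves, and Theorems \ref{thm:main} and \ref{thm:jordan} are new for them even when $S$ is a curve.

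Our tools are borrowed. We use weak toroidalization \cite{AK,ADK}, which gives a uniform $r$ here as it does for weak semistable reduction. We also use cubical hyperresolutions \cite{GNPP}, real oriented blow-ups \cite{AC,KN}, and Deligne's d\'ecalage \cite{De2}. As in \cite{SGA7} and \cite[Lemma 2.4.1]{NP}, the basic local fact is that a central element acts trivially on group cohomology. The main difference from \cite{NP} is that we never decompose $\cG$ along the strata, since each such step would add to the exponent. Instead the whole sheaf is carried to one semi-simplicial space fibered in tori.

\subsection{Contents}
Section \ref{sec:prelim} constructs toroidal hyperresolutions and proves two cohomological lemmas. Section \ref{sec:red} states the key proposition and deduces Theorems \ref{thm:eigen}, \ref{thm:main} and \ref{thm:jordan} from it. The proposition is proved in Section \ref{sec:key}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}, and Section \ref{sec:app} contains the applications.

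\medskip
{\bf Notation:} Varieties are reduced, separated and of finite type, and $\dim\emptyset=-1$. Sheaves live on the associated analytic spaces. For $Y$ closed, $\cF_Y$ is the extension by zero of $\cF|_Y$. The \emph{strata} of a smooth variety with a simple normal crossings divisor $D$ are the connected components of the sets of points lying on exactly a given collection of components of $D$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Remarks on sheaves}
We often use the following fact \cite[Proposition 2.7.8]{KS}.
\begin{itemize}
\item[(P)] Let $O$ be homeomorphic to a Euclidean space and let $\Omega$ be locally compact. A sheaf $\cF$ on $O\times\Omega$ which is locally constant on each $O\times\{w\}$ is the pullback of a sheaf $\cF^0$ on $\Omega$, and $R\Gamma(O\times\Omega,\cF)=R\Gamma(\Omega,\cF^0)$.
\end{itemize}

Our semi-simplicial spaces $V_\bullet$ have face maps only, and finitely many nonempty terms. A sheaf on $V_\bullet$ consists of sheaves $\cF_p$ on $V_p$ with compatible maps $\delta^*\cF_{p-1}\to\cF_p$ for the face maps $\delta$. Direct images under maps of semi-simplicial spaces are computed termwise, and there is a spectral sequence (cf.\ \cite[\S5.2]{De3})
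\begin{equation}\label{eq:ss}
E_1^{p,i}=H^i(V_p,\cF_p)\Longrightarrow H^{p+i}(V_\bullet,\cF).
\end{equation}

\subsection{Toroidal hyperresolutions}\label{sec:models}
We need the following case of \cite[Theorem 1.1]{ADK}.

\begin{thm}[Abramovich--Denef--Karu]\label{thm:ADK}
Let $V^0\to\ol B$ be a dominant morphism of complete irreducible complex varieties, and let $Z\subsetneq V^0$ be closed. There are birational morphisms $V\to V^0$ and $B_V\to\ol B$ from smooth projective varieties, simple normal crossings divisors $D\subset V$ and $E\subset B_V$, and a toroidal morphism $g:(V,D)\to(B_V,E)$ lying over $V^0\to\ol B$, such that the preimage of $Z$ is contained in $D$.
\end{thm}

A toroidal morphism is formally locally a dominant monomial map. We use only two consequences: $g^{-1}(E)\subset D$, and
\begin{equation}\label{eq:logsmooth}
g^*\Omega^1_{B_V}(\log E)\to\Omega^1_V(\log D)\quad\text{is injective on every fiber.}
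\end{equation}
By \eqref{eq:logsmooth}, $g$ is submersive on each stratum over $B_V\setminus E$. Hence a component of $D$ either lies in $g^{-1}(E)$ or dominates $B_V$. We call it \emph{vertical} or \emph{horizontal} accordingly.

\begin{dfn}
A \emph{compactified family of relative dimension $\le d$} consists of the following data: a morphism $h:\ol X\to\ol B$ of complete varieties, with $\ol B$ irreducible and generic fiber of dimension $\le d$; an open subset $j:X\hookrightarrow\ol X$ with a stratification $\cX=\{X_\alpha\}$; and a closed subset $Y\subset\ol X$.

A \emph{model} is a toroidal morphism $g:(V,D)\to(B_V,E)$ of irreducible smooth projective pairs, with a birational morphism $B_V\to\ol B$ and a $\ol B$-morphism $\epsilon:V\to\ol X$. We require that the preimage of each of the closed sets $\ol X\setminus X$, $Y$, $\ol{X_\alpha}$ and $\ol{X_\alpha}\setminus X_\alpha$ be either $V$ or a union of components of $D$. A \emph{map of models} is an $\ol X$-morphism $V\to V'$ under which the preimage of each component of $D'$ is either $V$ or a union of components of $D$.
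\end{dfn}

Let $V^0$ be a complete irreducible $\ol X$-variety dominating $\ol B$, with finitely many rational $\ol X$-maps to models. Then there is a model $V$, with a birational morphism to $V^0$, on which all these maps become maps of models. Indeed, pass to the closure of the graph, blow up so that each relevant preimage is a divisor or the whole space, and apply Theorem \ref{thm:ADK} to the union of these divisors.

\begin{lem}\label{lem:hyper}
For a compactified family of relative dimension $\le d$, there are a smooth dense open set $B\subset\ol B$ and a semi-simplicial variety $\epsilon_\bullet:V_\bullet\to\ol X$ such that:
\begin{enumerate}
\item $V_p$ is a finite disjoint union of models of relative dimension $\le d-p$ over $\ol B$, none of which maps into $\ol X\setminus X$. The face maps are maps of models.
\item For each of these models, $B_V\to\ol B$ is an isomorphism over $B$, and $E$ does not meet $B$.
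\item For every holomorphic map $\Omega\to B$ and every sheaf $\cG$ on $X\times_B\Omega$, the map $\cG\to R\epsilon_{\bullet*}\epsilon_\bullet^*\cG$ is an isomorphism. Here $\epsilon_\bullet$ is pulled back to $X\times_B\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We adapt the construction of \cite[Expos\'e I]{GNPP}. At stage $i=0,\dots,d+1$ we will have a contravariant diagram $(V_\beta)$ indexed by the subsets $\beta\subset\{0,\dots,i-1\}$, where $V_\emptyset=\ol X$ and the other terms are disjoint unions of models. We will also have closed subvarieties $Z^i_\beta$ of the generic fibers of the $V_\beta$, which have dimension $\le d-i$ and map into one another. We start with $Z^0_\emptyset$ the generic fiber of $h$.

Given stage $i$, let $\Sigma_\beta$ be the finite set of images in $Z^i_\beta$ of the irreducible components of all $Z^i_{\beta''}$ with $\beta''\supset\beta$. By induction on $|\beta|$, choose for each $Q\in\Sigma_\beta$ a model $V(Q)$ with a birational morphism to the closure of $Q$ in $V_\beta$. We arrange that $V(Q)\to V_\beta$ is a map of models if $\beta\neq\emptyset$. We also arrange that, for each image $Q'\in\Sigma_{\beta'}$ of $Q$ with $\beta'\subsetneq\beta$, the dominant map $Q\to Q'$ induces a map of models $V(Q)\to V(Q')$. Put
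$$V_{\beta\cup\{i\}}=\coprod_{Q\in\Sigma_\beta}V(Q).$$
The enlarged diagram commutes, since it does so at generic points.

The generic fiber of $V_{\beta\cup\{i\}}$ maps properly to $Z^i_\beta$, and isomorphically outside a closed subset $Z^{i+1}_\beta$ of dimension $<d-i$. Enlarge these subsets by adding their images, so that they map into one another. Let $Z^{i+1}_{\beta\cup\{i\}}$ be the preimage of $Z^{i+1}_\beta$; it also has dimension $<d-i$. This completes stage $i+1$. All the $Z^{d+1}_\beta$ are empty.

Choose $B$ so that (2) holds and the $Z^i_\beta$, with the properties just listed, spread out over $B$. Pull everything back to $\Omega$, and extend $\cG$ by zero to $\ol X\times_B\Omega$. For a cubical diagram over this space, let $s(\,\cdot\,)$ be the total complex formed by the derived direct images of the pullbacks of $\cG$, including the term $\beta=\emptyset$. We claim that the restriction $s(V)\to s(Z^i)$ is a quasi-isomorphism at stage $i$. If this holds at stage $i$, then at stage $i+1$ the complex $s(V)$ is the mapping fiber of $s(Z^i_\beta)\to s(V_{\beta\cup\{i\}})$. Since $V_{\beta\cup\{i\}}\to Z^i_\beta$ is an isomorphism off $Z^{i+1}_\beta$, proper base change identifies this with the mapping fiber of $s(Z^{i+1}_\beta)\to s(Z^{i+1}_{\beta\cup\{i\}})$. That is $s(Z^{i+1})$, which proves the claim. So $s(V)$ is acyclic at the last stage.

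Put $V_p=\coprod_{|\beta|=p+1}V_\beta$. Then (3) holds, and $V_\beta$ has relative dimension at most $d-\max\beta\le d-p$. Finally, discard the components which map into $\ol X\setminus X$. The remaining ones are stable under the face maps, and (3) is unaffected.
\end{proof}

\subsection{Filtered complexes}
The next lemma is the source of the additive bound.

\begin{lem}\label{lem:dec}
Let $\cC$ be a bounded below complex of sheaves of modules over a commutative ring, on a semi-simplicial space $V_\bullet$. Let $0=\cC_0\subset\dots\subset\cC_b=\cC$ be a filtration, and let $\fb$ be an ideal which annihilates every $\cH^j(\gr_i\cC)$. Fix $q$ and $m\geq0$, and suppose that $H^{q-j}(V_\bullet,\cH^j(\gr_i\cC))=0$ unless $0\le j\le m$. Then $\fb^{b+m}$ annihilates $H^q(V_\bullet,\cC)$.
\end{lem}

\begin{proof}
We use the shifted filtration of \cite[1.3.3]{De2}. Extend $\cC_i$ to all $i\in\Z$ in the obvious way, and define subcomplexes $\cD_c$ by
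$$\cD_c^j=\{y\in\cC^j_{c-j}:\ dy\in\cC^{j+1}_{c-j-1}\}.$$
Let $\cE_c$ be the complex with terms $\cE^j_c=\cH^j(\gr_{c-j}\cC)$ and the connecting maps as differentials. The natural map $\cD_c/\cD_{c-1}\to\cE_c$ is surjective. A local section of its kernel has the form $y+dy'$, with $y\in\cC^j_{c-j-1}$ and $y'\in\cC^{j-1}_{c-j}$. If it is a cocycle, then $dy\in\cC^{j+1}_{c-j-2}$, so $y\in\cD^j_{c-1}$. The section is then the coboundary of $y'$, which lies in the kernel. So the map is a quasi-isomorphism.

We have $\cD_c=0$ for $c\ll0$, and $\cD_c$ agrees with $\cC$ in degrees $\le q+1$ for $c\gg0$. Hence $H^q(V_\bullet,\cC)$ has a finite filtration whose graded pieces are subquotients of the $H^q(V_\bullet,\cE_c)$. These modules are annihilated by $\fb$, because $\cE_c$ is annihilated termwise. They vanish unless $1\le c-j\le b$ for some $0\le j\le m$, that is, unless $1\le c\le b+m$.
\end{proof}

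\subsection{Group Cohomology}
Let $\cL$ be the local system on $S^1$ with stalk $\Z[x^{\pm1}]$ and monodromy $x^{-1}$.

\begin{lem}\label{lem:torus}
Let $\TT_0$ be a compact real torus of dimension $\nu+1$ with fundamental group $\Lambda$. Let $\tau:\TT_0\to S^1$ induce a nonzero map $n:\Lambda\to\Z$. Let $\cF$ be a local system of $R$-modules on $\TT_0$, with stalk $F$ and monodromies $T_\lambda$, $\lambda\in\Lambda$.
\begin{enumerate}
\item $H^{j+1}(\TT_0,\cF\otimes\tau^*\cL)=0$ unless $0\le j\le\nu$.
\item If $P\in R[x]$ and $P(T_\lambda)=0$, then $P(x^{n(\lambda)})$ annihilates all these groups.
\item If $\tau$ is the identity of $S^1$, then $H^1(S^1,\cF\otimes\cL)=F$, with $x$ acting by the monodromy of $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
The groups are $H^{j+1}(\Lambda,F[x^{\pm1}])$, where $\lambda$ acts by $T_\lambda x^{-n(\lambda)}$. They vanish above degree $\nu+1$. If $n(\lambda)\neq0$, then $\lambda$ fixes no nonzero Laurent polynomial, so $H^0=0$. Since $\lambda$ is central, it acts trivially on cohomology. Thus $x^{n(\lambda)}$ and $T_\lambda$ induce the same endomorphism, which gives (2). In (3), $H^1$ is the cokernel of $Tx^{-1}-1$ on $F[x^{\pm1}]$.
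\end{proof}

\section{Proof of Theorems \ref{thm:eigen}, \ref{thm:main} and \ref{thm:jordan}}\label{sec:red}

\subsection{The Key Proposition}
Fix a compactified family of relative dimension $\le d$. For a sheaf $\cG$ on $X$, put
$$\Phi(\cG)=Rh_*\big((Rj_*\cG)_Y\big).$$
For a loop $\gamma$ of $\ol B$, a subscript $\gamma$ on a space over $\ol B$ denotes its base change along $\Delta^*\to\ol B$. For a sheaf $\cG$ on $X_\gamma$, the same formula defines a complex $\Phi_\gamma(\cG)$ on $\Delta^*$. We call such a sheaf adapted if it is locally constant on the preimage of each stratum.

A \emph{lift of degree $n$} is a loop $\gamma'$ of $X$ with $h\circ\gamma'=\gamma^n$. It defines a map $t\mapsto(\gamma'(t),t^n)$ to $X_\gamma$, so $\cG_{\gamma'}$ makes sense for adapted sheaves on $X_\gamma$.

\begin{prop}\label{prop:key}
There are a dense open set $B\subset\ol B$ and integers $r_0,N>0$ such that the following hold for every positive multiple $r$ of $r_0$ and every $\gamma\in\AL(B)$.
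\begin{enumerate}
\item If $\cG$ is adapted on $X$, then $\Phi(\cG)$ has locally constant cohomology sheaves on $B$, and $\gamma^*\Phi(\cG)=\Phi_\gamma(\cG|_{X_\gamma})$. If $\cG$ is adapted on $X_\gamma$, then $\cH^q\Phi_\gamma(\cG)$ is locally constant, and is zero for $q>2d$.
\end{enumerate}
Let $\cG$ be an adapted sheaf of $R$-modules on $X_\gamma$. Let $0\le q\le2d$ and $m=\min(q,2d-q)$. Let $H^q$ be the stalk of $\cH^q\Phi_\gamma(\cG)$, viewed as an $R[x]$-module.
\begin{enumerate}\setcounter{enumi}{1}
\item If an ideal $\fa\subset R[x]$ annihilates $\cG_{\gamma'}$ for all lifts $\gamma'$ of degree $r$, then $(\fa^{[r]})^{m+1}$ annihilates $H^q$.
\item There is a set $M$ of at most $N$ lifts of degree $r$, independent of $R$ and $\cG$, such that for sheaves coming from adapted sheaves on $X$ it suffices in (2) to consider $\gamma'\in M$.
\item Suppose $\cG$ comes from an adapted constructible sheaf on $X$ over an algebraically closed field $K$, and $b!\ne0$ in $K$. Let $\ell$ be $1$ or a power of $\mathrm{char}\,K>0$. If the Jordan blocks of $\cG$ along all lifts of all degrees have size at most $b\ell$, then those of $x^r$ on $H^q$ have size at most $(b+m)\ell$.
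\end{enumerate}
\end{prop}

We first deduce the main theorems, and prove the proposition in Section \ref{sec:key}.

\subsection{Reductions}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:jordan}]
By noetherian induction, it suffices to show that every irreducible closed subvariety $Z\subset S$ has a dense open subset on which the assertions hold, for some $N$ and all multiples $r$ of some $r_0$. In characteristic zero $T$ and $T^r$ have Jordan blocks of the same sizes, so both parts of Theorem \ref{thm:jordan} will come from Proposition \ref{prop:key} (4).

{\bf Step 1: the case of $f_!$.} Choose compactifications $\ol B$ of $Z$ and $\ol X$ of $f^{-1}(Z)$ such that $f$ extends to $h:\ol X\to\ol B$. Add $\ol X\setminus f^{-1}(Z)$ as a stratum and extend sheaves by zero. Consider the compactified family whose open and closed subsets are both equal to $\ol X$. Its relative dimension is the dimension of the general fiber of $f$ over $Z$. By proper base change, $\Phi(\cG)|_Z=(Rf_!\cG)|_Z$. Likewise $\Phi_\gamma$ computes the pullback of the compactly supported direct image after any base change $S'\to S$.

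Now apply Proposition \ref{prop:key}. Lifts which lie in the new stratum have $\cG_{\gamma'}=0$ and may be discarded. Part (3) of the proposition gives Theorem \ref{thm:main} (2), and part (2) gives the assertion about base change. The vanishing in Theorem \ref{thm:main} (1) follows by considering constant loops.

{\bf Step 2: the case of $f_*$.} Replace $S$ by an affine open subset meeting $Z$, and let $k=\dim Z$. Choose a finite surjection $Z\to\A^k$ and extend it to a morphism $\phi:S\to\A^k$. Choose compactifications $\ol S$ and $\ol X$, in which $S$ and $X$ are dense, such that $\phi$ and $f$ extend to
$$\ol X\xrightarrow{\ \ol f\ }\ol S\xrightarrow{\ \ol\phi\ }\ol B:=\PP^k.$$
Put $h=\ol\phi\circ\ol f$ and $Y=\ol f^{-1}(\ol Z)$. This is a compactified family of relative dimension $\le\dim X-k$. By proper base change,
$$\Phi(\cG)=R\ol\phi_*\big((R\ol f_*Rj_*\cG)_{\ol Z}\big).$$
Since $Z$ is finite over $\A^k$, it coincides with $\ol Z$ over $\A^k$. Therefore, on $\A^k$,
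$$\cH^q\Phi(\cG)=(\phi|_Z)_*\big((R^qf_*\cG)|_Z\big).$$
Shrink $B$ so that $B\subset\A^k$ and $Z^\circ=Z\cap\phi^{-1}(B)$ is finite \'etale over $B$. Then $(R^qf_*\cG)|_{Z^\circ}$ is a direct summand of $\phi^*\cH^q\Phi(\cG)|_{Z^\circ}$. So it is locally constant, and its module along $\gamma\in\AL(Z^\circ)$ is a direct summand of that of $\cH^q\Phi(\cG)$ along $\phi\circ\gamma$. Apply Proposition \ref{prop:key} to $\phi\circ\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Every loop of $S$ lies in one stratum. Apply \eqref{eq:main} and take the underlying sets.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Take $B$ and $V_\bullet$ from Lemma \ref{lem:hyper}, and let $k=\dim B$. For a model $V$ in $V_\bullet$, put
$$A=g^{-1}(E)\cup\epsilon^{-1}(\ol X\setminus X),\qquad U=V\setminus A,\qquad Y_V=\epsilon^{-1}(Y).$$
Then $A$ is a union of components of $D$. Points of $U$ which lie on the same components of $D$ map to the same stratum of $X$. Each face map $V\to V'$ sends $U$ into $U'$: the preimage of a vertical component of $D'$ is a union of components of $D$ which do not dominate $\ol B$, and these are vertical.

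By Lemma \ref{lem:hyper} (3) and proper base change, over $B$ we have
\begin{equation}\label{eq:descent}
\Phi(\cG)=Rg_{\bullet*}\big((Rj_{\bullet*}\epsilon_\bullet^*\cG)_{Y_\bullet}\big),
\end{equation}
where $j_\bullet:U_\bullet\to V_\bullet$ is the inclusion. The same formula holds for $\Phi_\gamma$.

Over $B$, the map $g$ is proper and submersive on all strata of $(V,D)$. So $(V,D)$ is locally a product over $B$, by Ehresmann's theorem. By (P), the pullback of an adapted sheaf comes locally from one fiber. Hence the contribution of each $V$ to \eqref{eq:descent} has locally constant cohomology sheaves and commutes with base change to $\Delta^*$. The same then holds for the total complex, and the argument applies equally over $\Delta^*$. This proves (1), apart from the vanishing, which is proved in Section \ref{sec:bound}.

From now on we fix $\gamma\in\AL(B)$ and an adapted sheaf $\cG$ on $X_\gamma$, and we also write $\cG$ for its pullback to $U_\gamma$.

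\subsection{Local structure}\label{sec:local}
For each model, $\gamma$ extends to a holomorphic map $\Delta\to B_V$ on a small disk. Let $E_i$ and $D_e$ be the components of $E$ and $D$, and put
$$a_{ie}=\mathrm{mult}_{D_e}(g^*E_i),\qquad c_i=\mathrm{ord}_0(\gamma^*E_i).$$
Let $r_0$ be the least common multiple of all nonzero minors of the matrices $(a_{ie})$, over all models in $V_\bullet$. Let $N$ be any positive upper bound for the total number of strata of these models. Neither depends on $\gamma$.

For $v\in V$, let $J$ index the components of $A$ through $v$. Let $a$ be the matrix formed by the columns of $(a_{ie})$ with $e\in J$, let $\rho$ be its rank, and put
$$\nu(v)=|J|-\rho.$$
These depend only on the stratum of $v$. The horizontal columns of $a$ are zero.

\begin{lem}\label{lem:chart}
Suppose $(v,0)$ lies in the closure of $V_\gamma$ in $V\times\Delta$. Then $V\times\Delta$ has coordinates $(z_e)_{e\in J}$, $y_1,\dots,y_{k-\rho}$, $w$, $t$ centered at $(v,0)$ such that $z_e$ defines $D_e\times\Delta$, the other components of $D\times\Delta$ through $(v,0)$ are defined by coordinates in the tuple $w$, and
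$$V_\gamma=\Big\{t\ne0,\quad y=0,\quad \prod_{e\in J}z_e^{a_{ie}}=t^{c_i}\ \text{ for all }i\Big\}.$$
\end{lem}

\begin{proof}
Choose coordinates on $B_V$ centered at $g(v)=\gamma(0)$, some of which define the components of $E$ through that point, and add $1$ to the others. The resulting functions $s_1,\dots,s_k$ locally embed $B_V\setminus E$ in $(\C^\times)^k$, and the $d\log s_i$ form a basis of $\Omega^1_{B_V}(\log E)$. Choose local equations $z_e$ for the $D_e$, and write
$$g^*s_i=\eta_i\prod_ez_e^{a'_{ie}},\qquad\gamma^*s_i=\eta_i'\,t^{c'_i},$$
with units $\eta_i,\eta_i'$. The matrix $(a'\,|\,c')$ differs from $(a\,|\,c)$ only by zero rows. After an invertible monomial substitution in the $s_i$, we may assume that the first $\rho$ rows of $a'$ are independent and the others are zero.

Where $t$ and the vertical $z_e$ are nonzero, $V_\gamma$ is defined by the equations $(\eta_i/\eta_i')\prod_ez_e^{a'_{ie}}=t^{c_i'}$. Let $i>\rho$. As $(v,0)$ lies in the closure of $V_\gamma$, we must have $c_i'=0$ and $\eta_i(v)=\eta'_i(0)$. Put $y_{i-\rho}=\eta_i/\eta_i'-1$. By \eqref{eq:logsmooth}, the holomorphic forms $d\log\eta_i$, $i>\rho$, are independent in the fiber of $\Omega^1_V(\log D)$ at $v$. This means that they are independent on the stratum of $v$. So the $y_i$, $t$ and the equations of the components of $D$ form part of a coordinate system.

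The first $\rho$ rows are independent, so we can absorb the units $\eta_i/\eta_i'$ for $i\le\rho$ by multiplying the $z_e$ by units on $V\times\Delta$. Undoing the row operations gives the stated equations.
\end{proof}

Let $\wt V\to V$ be the real oriented blow-up along the components of $A$. Locally it replaces each $z_e$ by polar coordinates $(|z_e|,\arg z_e)\in[0,\infty)\times S^1$, and it does not depend on the choice of equations. Let $\wt\Delta$ be the real oriented blow-up of $\Delta$ at $0$, with boundary circle $S^1$. Inside $\wt V\times\wt\Delta$ define:
\begin{itemize}
\item $\wt U$, the closure of $U_\gamma$, with the open inclusion $\iota:U_\gamma\to\wt U$;
\item $\wt Y^*$, the part of $\wt U$ lying over $Y_V\times\Delta^*$, and its closure $\wt Y$, with the open inclusion $\kappa:\wt Y^*\to\wt Y$;
\item $W$, the part of $\wt Y$ lying over $S^1$, with projections $\pi:W\to V$ and $\tau:W\to S^1$.
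\end{itemize}
The space $W$ is compact. A face map sends $U$ into $U'$, so it pulls back a local equation of a component of $A'$ to a unit times a monomial in the $z_e$. It therefore lifts to the blow-ups. Thus all these spaces are semi-simplicial, and $\cF:=\iota_*\cG$ is a sheaf on $\wt U_\bullet$.

Take a chart as in Lemma \ref{lem:chart}, with all coordinates bounded by a small $\varepsilon<1$, and let $\Omega$ be the polydisk in the variables $w$. Separating arguments from absolute values, we get
\begin{equation}\label{eq:polar}
U_\gamma=\TT\times O\times\Omega,\qquad\wt U=\TT\times\ol O\times\Omega
\end{equation}
over this chart. Here $\TT\subset(S^1)^J\times S^1$ and $O\subset(0,\varepsilon)^J\times(0,\varepsilon)$ are both defined by the equations $\prod_ez_e^{a_{ie}}=t^{c_i}$, and $\ol O$ is the closure of $O$ in $[0,\varepsilon)^J\times[0,\varepsilon)$.

The set $O$ is nonempty. In logarithmic coordinates it is a convex open subset of a linear space, and so is its intersection with any box. At a point of $O$, the vector $u^0=(\log|z_e|/\log|t|)_e$ has positive entries and satisfies $au^0=c$. Hence $\TT$ is a compact group of dimension $\nu(v)+1$. Each of its components is a torus with fundamental group
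$$\Lambda=\{(u,n)\in\Z^J\times\Z:\ au=nc\}.$$

\begin{lem}\label{lem:sheaf}
\begin{enumerate}
\item $R\iota_*\cG=\cF$. In \eqref{eq:polar}, $\cF$ is, locally on $\TT$, the pullback of a sheaf on $\Omega$.
\item $\cF|_{\wt Y}\to R\kappa_*(\cF|_{\wt Y^*})$ is an isomorphism.
\item For $v\in\pi(W)$, the fiber $\pi^{-1}(v)$ is $\TT$, and $\cF$ is locally constant on it.
\item The set $\{v\in\pi(W):\nu(v)\ge j\}$ lies in a closed analytic subset of $V$ of dimension at most $\dim V-k-j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $\TT\times O\times\{w\}$ maps to one stratum of $X$. By (P), over a ball in $\TT$ the sheaf $\cG$ is pulled back from $\Omega$. Every point of $\ol O$ has a basis of neighborhoods which meet $O$ in a nonempty logarithmically convex set. Applying (P) to these gives (1) over the chart. Over $\Delta^*$ the same argument applies, since there $A$ is a relative normal crossings divisor and $\wt U$ is the real blow-up of $V_\gamma$ along it.

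(2) and (3). It suffices to check (2) at points of $W$. Center the chart at $v\in\pi(W)$. Over $B$, the set $Y_V$ is either all of $V$ or a union of horizontal components. These are defined by coordinates which do not occur in the equations of $V_\gamma$. Therefore
$$\wt Y^*=\TT\times O'\times\Omega',\qquad\wt Y=\TT\times\ol{O'}\times\Omega'.$$
Here $O'$ is defined like $O$, using only $t$ and the vertical $z_e$. The set $\Omega'$ is closed in the space of the horizontal $|z_e|$ and $w$, and it contains the origin. This description and (1) give (3). By (1), $\cF|_{\wt Y}$ is locally pulled back from $\Omega'$, so (P) gives (2) at the points over $v$.

(4) The set $\pi(W)$ is the fiber over $0$ of the closure of $(Y_V)_\gamma$ in $V\times\Delta$, so it is analytic. Near $v$, its intersection with the stratum of $v$ lies in $\{z=0,\ y=0\}$. This set has dimension $\dim V-|J|-(k-\rho)=\dim V-k-\nu(v)$. Take the union of the closures of these intersections over the strata with $\nu\ge j$.
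\end{proof}

For $\xi\in W$, write $\Lambda_\xi$ for the fundamental group of the fiber of $\pi$ through $\xi$. It is the lattice $\Lambda$ at $v=\pi(\xi)$, and it acts on $\cF_\xi$ by operators $T_{(u,n)}$. The map $\tau$ sends $(u,n)$ to $n$.

\begin{lem}\label{lem:lifts}
Let $r$ be a positive multiple of $r_0$.
\begin{enumerate}
\item $\Lambda_\xi$ is generated by vectors with positive entries. It contains a vector $(u,r)$ with $u\in\N^J$, which can be chosen to depend only on the stratum of $\pi(\xi)$.
\item If $(u,n)\in\Lambda_\xi$, with $u\in\N^J$ and $n>0$, there is a lift $\gamma'$ of degree $n$, independent of $\cG$, such that $\cG_{\gamma'}\cong(\cF_\xi,T_{(u,n)})$.
\item If $\cG$ comes from an adapted sheaf on $X$, this module depends, up to isomorphism, only on $u$ and the stratum of $\pi(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The real span of $\Lambda_\xi$ contains the positive vector $(u^0,1)$. So $\Lambda_\xi$ contains a positive vector, and is generated by such vectors. Since $c=au^0$ lies in the cone spanned by the columns of $a$, Carath\'eodory's theorem writes $c$ as a nonnegative combination of linearly independent columns. By Cramer's rule the coefficients have denominators dividing $r_0$. Multiplying them by $r$ gives $u$.

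(2) In \eqref{eq:polar} we have $\xi=(\theta,0,0)$. Choose $o\in O$, and let $(z^0,t^0)$ be the $z$- and $t$-coordinates of the point $(\theta,o,0)$ of $U_\gamma$. The map
$$\zeta\mapsto\big(z_e=\zeta^{u_e}z_e^0,\quad t=\zeta^nt^0,\quad y=w=0\big)$$
sends $0<|\zeta|\le1$ into $U_\gamma$, and it is holomorphic at $0$ as a map to $V\times\Delta$. Rescaling $\zeta$ so that $t=\zeta^n$, and applying $\epsilon$, we obtain a lift of degree $n$. Before rescaling, the circle $|\zeta|=1$ lies in $\TT\times\{o\}\times\{0\}$ and has class $(u,n)$. Now use Lemma \ref{lem:sheaf} (1).

(3) In this case $\epsilon^*\cG$ is defined on all of $U$, and it is locally constant on the strata. Near $v$, consider the points of $U$ lying on all those components of $D$ through $v$ which are not in $A$. They form a product of $(\Delta^*)^J$ with a polydisk, on which $\epsilon^*\cG$ is a representation of $\Z^J$. The isomorphism class of this representation is locally constant in $v$, and hence constant along the stratum of $v$. The loop in (2) lies in this set and has class $u$.
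\end{proof}

\subsection{The bound on the exponent}\label{sec:bound}
Let $t$ also denote the projections to $\wt\Delta$. The map $\wt U\to V\times\Delta$ is proper. So \eqref{eq:descent}, Lemma \ref{lem:sheaf} (1) and proper base change give
$$\Phi_\gamma(\cG)=Rt_*(\cF|_{\wt Y^*_\bullet}).$$
By Lemma \ref{lem:sheaf} (2), $Rt_*(\cF|_{\wt Y_\bullet})$ is the derived direct image of $\Phi_\gamma(\cG)$ under $\Delta^*\to\wt\Delta$. Its cohomology sheaves are the locally constant extensions of those of $\Phi_\gamma(\cG)$. By proper base change, $R^q\tau_*(\cF|_{W_\bullet})$ is thus the local system on $S^1$ with stalk $H^q$. The projection formula and Lemma \ref{lem:torus} (1), (3) now give an isomorphism of $R[x]$-modules
\begin{equation}\label{eq:mellin}
H^q\cong H^{q+1}(W_\bullet,\cF\otimes\tau^*\cL).
\end{equation}

\begin{lem}\label{lem:bound}
We have $H^q=0$ for $q>2d$. Let $0\le q\le 2d$, and let
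$$0=\cF^{(0)}\subset\dots\subset\cF^{(b)}=\cF|_{W_\bullet}$$
be subsheaves which are locally constant on the fibers of $\pi$. Let $\fa\subset R[x]$ be an ideal and $n>0$. Suppose that for every $\xi\in W_\bullet$ there is $(u,n)\in\Lambda_\xi$ such that $P(T_{(u,n)})$ vanishes on all $\gr_i\cF_\xi$, for all $P\in\fa$. Then $(\fa^{[n]})^{b+m}$ annihilates $H^q$.
\end{lem}

\begin{proof}
Represent $\cC=R\pi_*(\cF\otimes\tau^*\cL)[1]$ by means of the Godement resolution. This resolution is exact and functorial, so $\cC$ is a filtered complex on $V_\bullet$, and
$$\cH^j(\gr_i\cC)=R^{j+1}\pi_*(\gr_i\cF\otimes\tau^*\cL).$$
By \eqref{eq:mellin}, $H^q=H^q(V_\bullet,\cC)$. The stalks of $\cH^j(\gr_i\cC)$ are the cohomology groups of the fibers of $\pi$, which are finite disjoint unions of tori. By Lemma \ref{lem:torus}, the stalk at $v$ is annihilated by $\fa^{[n]}$, and it vanishes unless $v\in\pi(W)$ and $0\le j\le\nu(v)$.

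By Lemma \ref{lem:sheaf} (4), this sheaf is supported, on $V_p$, in a compact analytic set of dimension at most $d-p-j$. So its cohomology on $V_p$ vanishes above degree $2(d-p-j)$. By \eqref{eq:ss}, its cohomology on $V_\bullet$ vanishes above degree $2(d-j)$. Consequently $H^{q-j}(V_\bullet,\cH^j(\gr_i\cC))$ can be nonzero only if
$$j\ge0\quad\text{and}\quad0\le q-j\le2(d-j),$$
that is, only if $0\le j\le\min(q,2d-q)$. For $q>2d$ there is no such $j$, and the trivial filtration gives $H^q=0$. Otherwise apply Lemma \ref{lem:dec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} (1), (2), (3)]
The remaining assertion of (1) is part of Lemma \ref{lem:bound}. For (2), use that lemma with $b=1$ and $n=r$. Its hypothesis holds by Lemma \ref{lem:lifts} (1) and (2). For (3), choose one point $\xi$ over each stratum which meets $\pi(W)$, and let $M$ consist of the lifts attached to the vectors $(u,r)$ at these points. By Lemma \ref{lem:lifts} (3), these lifts suffice.
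\end{proof}

\subsection{Jordan blocks}
\begin{proof}[Proof of Proposition \ref{prop:key} (4)]
For a finite-dimensional representation $F$ of an abelian group over $K$, let $\mathrm{soc}^iF$ be the $i$-th term of its socle series. It is the largest subrepresentation having a filtration of length $i$ with semisimple quotients. Simple representations are one-dimensional, so semisimplicity is preserved by restriction along homomorphisms of abelian groups. This gives:
\begin{itemize}
\item[(S)] If $F$ and $F'$ are representations of abelian groups $\Lambda$ and $\Lambda'$, and $F\to F'$ is equivariant for a homomorphism $\Lambda'\to\Lambda$, then $\mathrm{soc}^iF$ maps into $\mathrm{soc}^iF'$.
\end{itemize}
For $\xi\in W_\bullet$, let $\cF^{(i)}_\xi=\mathrm{soc}^i\cF_\xi$, taken with respect to the subgroup $\ell\Lambda_\xi$. This subspace is stable under $\Lambda_\xi$.

{\bf Step 1: these subspaces form a subsheaf.} Center the chart \eqref{eq:polar} at $\pi(\xi)$. The sheaf $\cF$ is locally constant along the $\TT$-orbits, and by Lemma \ref{lem:sheaf} (1) the monodromy along them defines an action of $\Lambda_\xi$ on $\cF$ over the whole chart. Since $\cF_\xi$ is finite-dimensional, there are $\Lambda_\xi$-equivariant generization maps $\cF_\xi\to\cF_{\xi'}$ for all $\xi'\in W$ near $\xi$. The fiber of $\pi$ through $\xi'$ lies in one $\TT$-orbit, so $\Lambda_{\xi'}$ acts through a homomorphism $\Lambda_{\xi'}\to\Lambda_\xi$. By (S), $\cF^{(i)}_\xi$ maps into $\cF^{(i)}_{\xi'}$. So these are the stalks of a subsheaf $\cF^{(i)}$ on $W$, which is locally constant on the fibers of $\pi$.

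A face map $\delta$ sends fibers of $\pi$ into fibers of $\pi$. Thus $\cF_{\delta\xi}\to\cF_\xi$ is equivariant for $\Lambda_\xi\to\Lambda_{\delta\xi}$. By (S) again, $\cF^{(i)}$ is a subsheaf on $W_\bullet$.

{\bf Step 2: $\cF^{(b)}=\cF$.} Choose generators $\lambda_1,\dots,\lambda_s$ of $\Lambda_\xi$ with positive entries, and let $1+n_i$ be the unipotent part of $T_{\lambda_i}^\ell$. Let $\fn$ be the nilpotent ideal generated by the $n_i$ in the commutative algebra $K[n_1,\dots,n_s]$.

Let $0\ne e\in\N^s$. By Lemma \ref{lem:lifts} (2), $\sum e_i\lambda_i$ acts as the monodromy of a lift. So the unipotent part $T_u$ of this operator satisfies $(T_u^\ell-1)^b=(T_u-1)^{b\ell}=0$. In other words,
$$\Big(\prod_i(1+n_i)^{e_i}-1\Big)^b=0,\qquad\text{whence}\qquad\Big(\sum_ie_in_i\Big)^b\in\fn^{b+1}.$$
Since $b!$ is invertible, the polarization identity
$$b!\,n_{i_1}\cdots n_{i_b}=\sum_{\Sigma\subset\{1,\dots,b\}}(-1)^{b-|\Sigma|}\Big(\sum_{\sigma\in\Sigma}n_{i_\sigma}\Big)^b$$
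gives $\fn^b\subset\fn^{b+1}$. Hence $\fn^b=0$. The filtration $\fn^i\cF_\xi$ has length at most $b$, and $\ell\Lambda_\xi$ acts semisimply on its quotients. This proves the claim.

{\bf Step 3.} Let $\mu_1,\dots,\mu_s$ be the distinct eigenvalues of $\cG$ along the loops of $M$, and put $Q(x)=\prod_i(x-\mu_i^\ell)$. Let $(u,r)\in\Lambda_\xi$ be the vector of Lemma \ref{lem:lifts} (1). The operator $T_{(\ell u,\ell r)}$ is semisimple on each $\gr_i\cF_\xi$, and its eigenvalues are roots of $Q$. So Lemma \ref{lem:bound} applies with $\fa=(Q)$ and $n=\ell r$. It shows that $H^q$ is annihilated by
$$Q(x^{r\ell})^{b+m}=\prod_i(x^r-\mu_i)^{(b+m)\ell}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $S=\A^1\setminus\{0,1\}$, with coordinate $t$, and let $\gamma$ be the standard loop around $0$. Let $C\to S$ be the Legendre family $y^2=z(z-1)(z-t)$, and let $f:X\to S$ be its $d$-fold fiber power. Stratify $X$ according to which of the coordinates $z_i$ equal $0$ and which equal $\infty$. Let $K$, $b$ and $\ell$ be as in Theorem \ref{thm:sharp} (2), with $\ell=1$ in characteristic zero. In particular $\ell$ is odd.

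{\bf Step 1: the sheaf.} Adjoin $\ell$-th roots $s$ of $t$ and $w$ of $z$. This gives a finite \'etale cover $S'\to S$ and a smooth projective family $C'\to S'$ of curves with affine equation
$$y'^2=w(w^\ell-1)(w^\ell-s^\ell).$$
Let $X'$ be its $d$-fold fiber power. The finite map $\varpi:X'\to X$ is the quotient by $\mu_\ell^{d+1}$, and it is a covering over each stratum. The monodromy along a loop of $X$ permutes a fiber of $\varpi$ and commutes with the transitive action of this abelian group. So it has order dividing $\ell$.

Let $\mathcal J$ be the restriction to $S$ of the local system on $\C^\times$ whose monodromy $T_{\mathcal J}$ is a single unipotent block of size $b\ell$. Put $\cG=\varpi_*K\otimes f^*\mathcal J$. This sheaf is adapted. Along any loop its monodromy $T'$ satisfies $(T'-1)^{b\ell}=(T'^\ell-1)^b=0$. So its Jordan blocks have size at most $b\ell$.

{\bf Step 2: the curve.} For small $s$, the double cover $C'_s\to\PP^1$ has $\ell+1$ branch points on each side of the circle $|w|=1/2$. As this number is even and positive, the circle lifts to two nonseparating circles, whose classes agree up to sign. When $s$ turns once around $0$, the branch set undergoes the Dehn twist along $|w|=1/2$. Up to the hyperelliptic involution, the monodromy of $C'_s$ is therefore the product of the twists along the two lifts. By the Picard--Lefschetz formula, it acts on $H^1(C'_s,K)$ as $\pm(1+n)$, where $n$ is $\pm2\langle\,\cdot\,,\delta\rangle\delta$ for a primitive class $\delta$. Thus $n^2=0$ and $n\ne0$.

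{\bf Step 3: the direct image.} By the K\"unneth formula, $H^q(X'_s,K)$ has a direct summand $H^1(C'_s,K)^{\otimes m}$ which is stable under monodromy. Indeed, use $H^0$ in the other $d-m$ factors if $q\le d$, and $H^2$ if $q\ge d$. On $H^1(C'_s,K)^{\otimes m}\otimes\mathcal J$, the monodromy in $s$ is, up to sign,
$$\Theta=(1+n)^{\otimes m}\otimes(1+n'),\qquad n'=T_{\mathcal J}^\ell-1.$$
Here $n'^{\,b}=0$ and $n'^{\,b-1}\ne0$. By the assumption on the characteristic,
$$(\Theta-1)^{b+m-1}=\frac{(b+m-1)!}{(b-1)!}\;n^{\otimes m}\otimes n'^{\,b-1}\ne0.$$
The module $(R^qf_*\cG)_\gamma$ is induced, from $\ell\Z$ to $\Z$, from $H^q(X'_s,K)\otimes\mathcal J$. So the minimal polynomial of its monodromy $T$ is divisible by
$$(x^\ell\mp1)^{b+m}=(x\mp1)^{(b+m)\ell}.$$
If $r\neq0$ in $K$, then $T^r$ has Jordan blocks of the same sizes as $T$. As $f$ is proper, this proves (2) for both $f_*$ and $f_!$.

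For (1), take $K=\C$ and $b=\ell=1$, so that $\cG$ is constant. Then \eqref{eq:main} with $m$ in place of $m+1$ would give $(T^r-1)^m=0$. But $T^r$ has a Jordan block of size $m+1$. \qed

\section{Applications}\label{sec:app}

\subsection{Integral transforms and bounded families}
For a bounded constructible complex, let $\BSp$ be the union of the boundary spectra of its cohomology sheaves.

\begin{cor}\label{cor:transform}
Let $X\xleftarrow{p_1}Z\xrightarrow{p_2}S$ be morphisms of varieties, and let $\cG$ and $\mathcal K$ be bounded constructible complexes of $K$-vector spaces on $X$ and $Z$. There is an integer $r>0$, depending only on the morphisms and on stratifications for the two complexes, such that
$$\BSp\big(Rp_{2?}(p_1^*\cG\otimes\mathcal K)\big)\subset\big(\BSp(\cG)\cdot\BSp(\mathcal K)\big)^{1/r}.$$
\end{cor}

\begin{proof}
Pullback does not enlarge the boundary spectrum, and eigenvalues multiply under tensor products. Apply Theorem \ref{thm:eigen} to the cohomology sheaves of $p_1^*\cG\otimes\mathcal K$, and use the hypercohomology spectral sequence.
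\end{proof}

\begin{cor}\label{cor:degree}
Given $n,c,\delta$, there is an integer $r>0$ with the following property. Let $S$ be any variety. Partition $\PP^n\times S$ according to the vanishing of $c$ forms of degree at most $\delta$ with coefficients in $\mathcal O(S)$. Let $X$ be a locally closed union of parts, with projection $f:X\to S$, and let $\cG$ be a constructible sheaf of $K$-vector spaces on $X$ which is locally constant on the parts. Then $\BSp(R^qf_!\cG)\subset\BSp(\cG)^{1/r}$ for all $q$.
\end{cor}

\begin{proof}
Extend $\cG$ by zero to $\PP^n\times S$. For each of the finitely many lists of degrees, the partition is pulled back from the universal one over the affine space of coefficients. Apply Theorem \ref{thm:main} (3) to these universal families.
\end{proof}

\subsection{Abelian Coverings}
Let $S$ be any variety, and let $G\to S$ be an extension of an abelian scheme by a torus. Let $X\to G$ be a morphism and $f:X\to S$ the composite. Let $X_n\to X$ be the pullback of multiplication by $n$ on $G$, and $f_n:X_n\to S$ the resulting map. Let $Z$, $d$ and $m$ be as in Theorem \ref{thm:main}, for $f$ and the trivial stratification of $X$.

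\begin{cor}\label{cor:covers}
There is an integer $r'>0$ such that, for all $n\ge1$, all strata $Z$, all $\gamma\in\AL(Z)$ and all $0\le q\le2d$, the monodromy $T$ of $R^qf_{n?}\Z$ along $\gamma$ satisfies
$$(T^{r'n}-1)^{m+1}=0.$$
\end{cor}

\begin{proof}
We may assume that $S$ is connected. The groups $H_1(G_s,\Z)$ form a local system $\mathcal V$, of rank $h$ say. Its monodromy along every loop is quasi-unipotent, by Theorem \ref{thm:eigen} applied to $G\to S$. The exponential map of $G$ is a $\mathcal V$-torsor over $G$, and multiplication by $n$ is its quotient by $n\mathcal V$.

A loop of $X$ acts on a fiber of this torsor by an affine map. This map is given by a quasi-unipotent matrix $\Gamma\in\mathrm{GL}_{h+1}(\Z)$. There is an integer $e$, depending only on $h$, with $(\Gamma^e-1)^{h+1}=0$. For $1\le i\le h$, the number $\binom{h!\,n}{i}=\frac{h!\,n}{i}\binom{h!\,n-1}{i-1}$ is divisible by $n$. Hence $\Gamma^{e\,h!\,n}\equiv1\pmod n$.

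Let $\cG_n$ be the direct image of $\Z$ under $X_n\to X$. It is a local system, and we have shown that $x^{e\,h!\,n}-1$ annihilates it along every loop. Since $R^qf_{n?}\Z=R^qf_?\cG_n$, Theorem \ref{thm:main} gives the result with $r'=r\,e\,h!$.
\end{proof}

\end{document}
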